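\documentclass[a4paper,12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage[margin = 3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\g}[2]{(#1\,|\,{#2})}

\title{On line arrangements with only triple points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that $\CP$ contains a locally-flat, smooth, or symplectic arrangement of $d$ lines with only triple points if and only if $d\equiv 1,3,9,19 \pmod{24}$. The congruence is necessary by a theorem of Golla. We construct the arrangements by factorising the full twist in the braid group.
\end{abstract}

\maketitle

An arrangement of $d$ lines whose singular points are all triple defines a Steiner triple system, and Kirkman proved in 1847 that such systems exist precisely when $d\equiv 1,3\pmod 6$~\cite{Kirkman}. In positive characteristic, infinitely many of them come from line arrangements (see~\cite{Roulleau}). Over $\mathbb C$, the known examples with $d>1$ are three concurrent lines and the dual Hesse arrangement of $9$ lines. A question of Urz\'ua asks whether there are others (see~\cite{Golla}).

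One can pose the same question for a \emph{locally-flat line arrangement} of degree $d$, that is, for $d$ locally-flat spheres of self-intersection $1$ in $\CP$, any two of which meet in a single positive transverse point. The arrangement is \emph{smooth} or \emph{symplectic} if the spheres are. Ruberman and Starkston ruled out the Fano plane~\cite{RS}. Golla then proved that a locally-flat line arrangement with only triple points has degree $d\equiv 1,3,9,19\pmod{24}$~\cite[Theorem~1]{Golla}. The more recent inequality of Aceto and Golla for smooth arrangements with odd multiplicities~\cite{AG} excludes no further degree, and to our knowledge no example with $d>9$ was known. We settle all the remaining degrees.

\begin{thm}\label{t:main}
For a positive integer $d$, the following are equivalent:
\begin{enumerate}
\item[(i)] there is a locally-flat line arrangement of degree $d$ with only triple points;
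\item[(ii)] there is a symplectic line arrangement of degree $d$ with only triple points;
\item[(iii)] $d\equiv 1,3,9,19\pmod{24}$.
\end{enumerate}
\end{thm}

The first new degrees are $19$, $25$, $27$, and $33$. We do not answer Urz\'ua's question for complex lines. Theorem~\ref{t:main} shows that the dual Hesse arrangement cannot be singled out by any argument that also applies to symplectic spheres.

The construction is also optimal in the degrees excluded by Golla, and in two thirds of the even degrees.

\begin{cor}\label{c:max}
Among locally-flat line arrangements of degree $d$, and also among symplectic ones, the maximal number of triple points is $\frac{d(d-1)}6-1$ if $d\equiv 7,13,15,21\pmod{24}$, and $\frac{d(d-2)}6$ if $d\equiv 0,2\pmod 6$.
\end{cor}

For example, there is a symplectic arrangement of $12$ lines with $20$ triple points. K\"uhne, Szemberg, and Tutaj-Gasi\'nska showed that no field admits such an arrangement~\cite{KST}.

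Both results come from the following statement about the braid group $B_d$, with Artin generators $\sigma_i$.

\begin{thm}\label{t:braid}
Let $d\not\equiv 4,5\pmod 6$. The full twist $\Delta^2\in B_d$ is a product of conjugates of $(\sigma_1\sigma_2)^3$ and of exactly $n_d$ conjugates of $\sigma_1^2$, where
\[
n_d=\begin{cases}
0 & \text{if } d\equiv 1,3,9,19 \pmod{24},\\
3 & \text{if } d\equiv 7,13,15,21 \pmod{24},\\
d/2 & \text{if } d\equiv 0,2\pmod 6.
\end{cases}
\]
\end{thm}

The combinatorial scheme of the proof goes back to Kirkman (see~\cite{Kirkman, CR}). One passes from order $v$ to orders $2v+1$ and $2v-5$, and carries along a partial triple system on $v-2$ points whose uncovered pairs form a cycle of length $v-3$. Our task is to carry out such an induction in the braid group, where a cycle has two further invariants that must be controlled.

\subsection*{Notation and background}
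A \emph{disc} is a closed topological disc in the plane with finitely many marked points, and a braid is a mapping class of a disc; see~\cite{FM} for background. The full twist of a disc $D$ is $\Delta^2_D$, or just $\Delta^2$. A \emph{triple} is a positive Dehn twist about a curve enclosing three marked points, that is, a conjugate of $(\sigma_1\sigma_2)^3$.

An \emph{arc} is an embedded path that joins two marked points and avoids the others. We use the same symbol for an arc and for the \emph{square} of the positive half-twist along it. Disjoint arcs commute, and a \emph{matching} is a product of disjoint arcs.

When the marked points lie on the real axis, $a_{ij}$ and $b_{ij}$ are the semicircles from $i$ to $j$ above and below the axis. For neighbouring points they are isotopic, and we may draw them as segments. We compose braids so that $a_{ij}=\sigma_{j-1}\cdots\sigma_{i+1}\sigma_i^2\sigma_{i+1}^{-1}\cdots\sigma_{j-1}^{-1}$ for $i<j$. In particular $\sigma_i a_{ik}=a_{i+1,k}\sigma_i$ for $k>i+1$. For $i<j<k$,
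\begin{equation}\label{e:triple}
a_{ij}a_{ik}a_{jk},\quad b_{jk}b_{ik}b_{ij},\quad\text{and their cyclic permutations are triples.}
\end{equation}

A \emph{slit} in a disc $D'$ is an embedded path from a marked point $z$ to $\partial D'$ that avoids the other marked points. Removing a neighbourhood of it gives a disc $D$. The braid $\Pi=\Delta_{D'}^2\Delta_D^{-2}$ is the \emph{push} of $z$ around $D$, and it commutes with all braids supported in $D$. A \emph{star} at $z$ is a product of arcs that start at $z$ and are otherwise disjoint from each other and from the slit, taken in counterclockwise order starting from the slit.

A star that reaches all the marked points of $D$ is equal to $\Pi$: up to a diffeomorphism, this is the standard relation $\Delta_k^2=\Delta_{k-1}^2a_{1k}\cdots a_{k-1,k}$. Since $\Delta_D^2\Pi$ is central, for braids $\kappa,\kappa',W$ in $D'$ we have
\begin{equation}\label{e:turn}
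\Pi=\kappa W=W\kappa'\quad\Longrightarrow\quad \Delta_D^2\,\kappa=\kappa'\Delta_D^2 .
\end{equation}

We write $f\succeq g$ if $fg^{-1}$ is a product of triples, possibly empty. This relation is transitive. It is preserved by multiplication on either side, because conjugates of triples are triples. Borrowing a word from design theory, we call a braid $f$ a \emph{leave} of $D$ if $\Delta_D^2\succeq f$. Thus we may delete a triple anywhere in a leave, conjugate it, or permute its factors cyclically, and it remains a leave.

\vskip 0.3cm

\begin{lemma}\label{l:add}
Let $z$, $D\subset D'$, and $\Pi$ be as above. Let $\mu$ be a matching in $D$, and let $S$ be a star at $z$ that is disjoint from $\mu$ and reaches all the points of $D$ not matched by $\mu$. Then $\mu\Pi\succeq S$. Consequently, if $f$ and $g$ are braids in $D$ and $f\mu g$ is a leave of $D$, then $fSg$ is a leave of $D'$.
\end{lemma}

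We call the last operation \emph{adding the point $z$}.

\begin{proof}
Join $z$ to each arc $\alpha$ of $\mu$ by a path, so that these paths, $S$, $\mu$, and the slit form a tree. The two sides of the path to $\alpha$ give two arcs from $z$ to the ends of $\alpha$, whose product is the push $\Pi_\alpha$ of $z$ around $\alpha$. These arcs complete $S$ to a star that reaches all the points, so $\Pi$ is obtained from $S$ by inserting the factors $\Pi_\alpha$. Each $\alpha$ commutes with all these factors and with the arcs of $S$, and $\alpha\Pi_\alpha$ is a triple. Hence $\mu\Pi\succeq S$. Finally, $\Delta^2_{D'}=\Delta_D^2\Pi\succeq f\mu g\Pi=f\mu\Pi g$.
\end{proof}

Put the marked points on the real axis, and order the pairs $i<j$ componentwise. Incomparable pairs give nested semicircles, which commute. For a set $E$ of pairs, we can therefore define $a(E)$ as the product of the $a_{ij}$, $(i,j)\in E$, in any linear order that extends this partial order. We define $b(E)$ as the product of the $b_{ij}$ in the reverse order.

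\begin{lemma}\label{l:pages}
If $E\sqcup F$ is the set of all pairs, then $\Delta^2=a(E)b(F)=b(F)a(E)$.
\end{lemma}

\begin{proof}
Let $k$ be the last point. The arcs $a_{ik}$ with $(i,k)\in E$, by increasing $i$, followed by the arcs $b_{ik}$ with $(i,k)\in F$, by decreasing $i$, form a star. Their product is thus the push of $k$ around the other points. It commutes with all braids on those points, so we can insert it in the middle of the identity for $k-1$ points. The first equality follows by induction, and the second holds because $\Delta^2$ is central.
\end{proof}

\subsection*{Cycles}
Consider a simple closed curve through all the marked points but one, which these points cut into an even number, at least $4$, of arcs. A \emph{cycle} is the product of these arcs in some order. The cycle is \emph{punctured} if the remaining point is inside the curve, and \emph{empty} otherwise. Orient the curve clockwise. Give a vertex the sign $+1$ if the incoming arc precedes the outgoing arc in the product, and $-1$ otherwise. The \emph{index} of the cycle is the sum of the signs.

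The next lemma is the usual argument for the conjugacy of Coxeter elements.

\begin{lemma}\label{l:cycle}
Two cycles in the same disc are conjugate if they have the same index and are both empty or both punctured.
\end{lemma}

\begin{proof}
After a conjugation, the two curves agree. Non-adjacent arcs commute, so a cycle is determined by its curve and its signs. If the two ends of an arc have different signs, then the arc precedes both its neighbours or follows both. It can then be moved from one end of the product to the other by a conjugation, and this exchanges the two signs. Such exchanges connect any two sequences of signs with the same sum.
\end{proof}

From now on $v\ge 3$ and $v\equiv 1,3\pmod 6$. For $v\ge 7$, we will prove the following statement by induction.

\begin{itemize}
\item[$(C_v)$] The disc with $v-2$ marked points has a leave which is
\[
\begin{cases}
\text{an empty cycle of index } 0 & \text{if } v\equiv 1,3\pmod 8,\\
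\text{an empty cycle of index } 2 & \text{if } v\equiv 5\pmod 8,\\
\text{a punctured cycle of index } 0 & \text{if } v\equiv 7\pmod 8.
\end{cases}
\]
\end{itemize}
By Lemma~\ref{l:cycle}, every cycle of the same type is then a leave.

A matching is \emph{perfect} if it matches all the marked points. A \emph{crossed matching} is a product of arcs that pair up all the marked points and are disjoint, except that two of them cross once. Any two perfect matchings in a disc are conjugate, and so are any two crossed matchings.

\begin{lemma}\label{l:matching}
Suppose that $v=3$ or that $(C_v)$ holds, and consider the disc with marked points $1,\dots,v-1$. If $v\equiv 1,3\pmod 8$, perfect matchings are leaves. If $v\equiv 5,7\pmod 8$, crossed matchings are leaves. If $v\equiv 5\pmod 8$, then
\begin{equation}\label{e:five}
a_{14}\,a_{23}\,a_{68}\,(a_{9,10}\,a_{11,12}\cdots a_{v-2,v-1})\,a_{57}\,T
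\end{equation}
is also a leave, where $T$ is the triple $a_{67}a_{36}a_{37}$.
\end{lemma}

\begin{proof}
The case $v=3$ is trivial. A cycle of index $0$ is conjugate to $\mu_1\mu_2$, where the matchings $\mu_1$ and $\mu_2$ consist of alternate arcs of the curve. Add a point, replacing $\mu_2$ by a single arc to the point that is not on the curve. We can choose this arc to miss the curve if the cycle is empty, and to cross it once, along $\mu_1$, if the cycle is punctured. This proves the lemma for $v\equiv 1,3,7\pmod 8$.

Let $v\equiv 5\pmod 8$, so that $v\ge 13$. Slit the disc straight down from the point $3$, and put
\[
\eta=a_{14}\,a_{68}\,(a_{9,10}\cdots a_{v-2,v-1}),\qquad
\theta=a_{45}\,(a_{89}\,a_{10,11}\cdots a_{v-3,v-2})\,a_{1,v-1}.
\]
Then $\eta\, b_{57}\,a_{67}\,\theta$ is an empty cycle of index $0$ in the slit disc. Its curve misses the point $2$ and runs clockwise through $8,6,7,5$. Exchanging $b_{57}$ and $a_{67}$ changes the sign at $7$ from $-1$ to $+1$. So, by $(C_v)$, the braid
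\[
\eta\,a_{67}\,b_{57}\,\theta=\eta\,a_{57}\,a_{67}\,\theta
\]
is a leave of the slit disc. Add the point $3$, replacing $\theta$ by the star $a_{36}a_{37}a_{23}$, and move $a_{23}$ to the front. This gives~\eqref{e:five}, and deleting $T$ gives a crossed matching.
\end{proof}

\subsection*{Rows and columns}
Both inductive steps take place in a disc with $2r+3$ marked points on the real axis,
\[
p_1<\dots<p_r<q_{-1}<q_0<\dots<q_{r+1}.
\]
We call $p_x$ the \emph{row} $x$ and $q_y$ the \emph{column} $y$. Let $R$ and $C$ be disjoint round discs containing the rows and the columns, respectively. We write $\g xy$ for the upper semicircle from $p_x$ to $q_y$, and we keep $a_{yy'}$ and $b_{yy'}$ for the semicircles between two columns.

For a set $I$ of rows, let $\g Iy$ be the product of the $\g xy$, $x\in I$, by increasing $x$. It is the push of $q_y$ around a disc that contains the rows of $I$ and passes above the others.

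By Lemma~\ref{l:pages}, $\Delta^2=\Delta_R^2\,G\,\Delta_C^2$, where $G$ is the ordered product of all the $\g xy$. In particular, $G$ commutes with every braid supported in $R$.

For $2\le s\le 2r$, let $I_s$ be the interval of rows $x$ such that $s-x$ is also a row. Let $U_s$ and $L_s$ be the products of the upper and of the lower semicircles that join two rows with sum $s$. Each of them matches all of $I_s$, except for the midpoint $s/2$ when $s$ is even. Put
\[
P_s=\g{I_s}{y_s},\qquad\text{where}\quad
y_s=\begin{cases} r-s & \text{if } s\le r,\\ 2r+2-s & \text{if } s\ge r+2.\end{cases}
\]
For $s=r+1$ the two formulas give $-1$ and $r+1$, and we will specify $y_{r+1}$ in each step. Sorting the factors of $G$, we get
\begin{equation}\label{e:grid}
G=\g{I_{r+1}}{-1}\;P_r\cdots P_2\;Z\;P_{2r}\cdots P_{r+2}\;\g{I_{r+1}}{r+1},
\end{equation}
where $Z=\prod_{x=1}^r\g x{r-x}\g x{r+1-x}$. We record three facts.
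\begin{itemize}
\item[(a)] If $s$ lies between $s'$ and $r+1$, then $I_{s'}\subset I_s$. So $P_s$ commutes with each arc of $U_{s'}$ and of $L_{s'}$.
\item[(b)] If $L$ is a product of some of the arcs of $L_s$, and $I$ is the set of rows of $I_s$ not matched by $L$, then $LP_s\succeq\g I{y_s}$. This is Lemma~\ref{l:add}.
\item[(c)] The arcs of $Z$ form a simple path $q_0,p_r,q_1,p_{r-1},\dots,p_1,q_r$. In all the cycles below this is the clockwise direction. The rows have sign $+1$ and the interior columns have sign $-1$, so the interior vertices contribute $1$ to the index.
\end{itemize}

\subsection*{From $v$ to $2v-5$}

\begin{lemma}\label{l:minus}
If $v\ge 7$ and $(C_v)$ holds, then $(C_{2v-5})$ holds.
\end{lemma}

\begin{proof}
Take $r=v-5$ and $y_{r+1}=r+1$. There are $v-2$ columns and $2v-7$ marked points in all.

Let $s_0=r+1$ if $r\equiv 0\pmod 4$, and $s_0=r$ if $r\equiv 2\pmod 4$. The \emph{left dominoes} are the pairs of rows $\{1,2\},\{3,4\},\dots$ contained in $[1,s_0/2)$. The \emph{right dominoes} are their images under $x\mapsto s_0-x$. Every row lies in a domino, except for $r/2$ and $r$ when $r\equiv 2\pmod 4$.

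The number $k$ of dominoes is congruent to $2$ modulo $4$ if $v\equiv 1,3\pmod 8$, and to $0$ otherwise. Put $j=2\lceil k/4\rceil$, so that $j\le k$ and
\begin{equation}\label{e:j}
k-2j+1=\begin{cases}-1&\text{if } v\equiv 1,3\pmod 8,\\ \phantom{-}1&\text{if } v\equiv 5,7\pmod 8.\end{cases}
\end{equation}
Let $J$ be the interval of rows, symmetric about $s_0/2$, formed by the $j$ innermost dominoes and, if $r\equiv 2\pmod 4$, by the row $r/2$.

\smallskip
\emph{Using the arcs between rows.}
Let $E$ consist of the dominoes outside $J$ and of the pairs in $J$ with sum $s_0$. Then $\mu=a(E)$ is a matching. Let $L'_s$ be $L_s$ with the pairs of $E$ omitted, and put $\Lambda=L'_r\cdots L'_2$. By Lemma~\ref{l:pages}, $\Delta_R^2=L'_{2r}\cdots L'_2\,\mu$. Permuting these factors cyclically, we obtain
\begin{equation}\label{e:start}
\Delta^2=\Lambda\,\mu\,G\,L'_{2r}\cdots L'_{r+1}\,\Delta_C^2 .
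\end{equation}

If $r\equiv 0\pmod 4$, then $\mu\g{I_{r+1}}{-1}\succeq 1$ by Lemma~\ref{l:add}. If $r\equiv 2\pmod 4$, the same lemma gives $\mu\g{I_{r+1}}{-1}\succeq\kappa\,\g r{-1}$. Here the arc $\kappa$ starts at $q_{-1}$, passes above all the rows, turns around $p_1$, and returns below the axis to $p_{r/2}$. We claim that
\[
\Lambda\,\kappa\,\g r{-1}=\g{r/2}{-1}\g r{-1}\,\Lambda .
\]
Indeed, $\Lambda$ does not involve the row $r$, so it commutes with $\g r{-1}$. Write $\Lambda=\Lambda_1\Lambda_2$, where $\Lambda_2$ collects the arcs with both ends among the rows $1,\dots,r/2$. By Lemma~\ref{l:pages}, $\Lambda_2$ is the full twist on these rows times the inverses of some dominoes, and the dominoes commute with $\kappa$. Hence $\Lambda_2\kappa=\g{r/2}{-1}\Lambda_2$ by~\eqref{e:turn}. The arcs of $\Lambda_1$ lie below the axis and do not end at $p_{r/2}$, so they commute with $\g{r/2}{-1}$. This proves the claim.

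Now insert~\eqref{e:grid} in~\eqref{e:start}. Use (a) to bring each $L'_s$ next to $P_s$, and apply (b) to all the arcs of $L'_s$ except the dominoes in $J$. For a domino $\{x,x+1\}$, put $y=y_{2x+1}$. The three consecutive values $s=2x+2,\,2x+1,\,2x$ contribute the block
\[
K_y=\g{x+1}{y-1}\;\sigma_x^{2\varepsilon}\,\g xy\g{x+1}y\;\g x{y+1},
\]
where $\varepsilon=1$ if the domino lies in $J$, and $\varepsilon=0$ otherwise. The left dominoes give $y=r-3,r-7,\dots$, and the right dominoes give $y=r-1,r-5,\dots$. Let $K^-$ and $K^+$ be the products of the left and of the right blocks, by increasing $y$. The only other contributions come from $s=s_0$ and, if $r\equiv 2\pmod 4$, from $s=2r$. Thus
\begin{equation}\label{e:blocks}
\Delta^2\succeq
\begin{cases}
K^-\,Z\,K^+\g J{r+1}\,\Delta_C^2 & \text{if } r\equiv 0\pmod 4,\\
\g{r/2}{-1}\g r{-1}\g J0\,K^-\,Z\,\g r2\,K^+\Delta_C^2 & \text{if } r\equiv 2\pmod 4.
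\end{cases}
\end{equation}

\smallskip
\emph{Using the cycle on the columns.}
We rewrite each block and attach to it a braid $e_y$ in $C$:
\begin{align*}
\varepsilon=0:\quad & K_y=\g xy\g x{y+1}\cdot\g{x+1}{y-1}\g{x+1}y, & e_y&=a_{y-1,y}\,a_{y,y+1},\\
\varepsilon=1:\quad & K_y=\sigma_x\g x{y-1}\g xy\cdot\g{x+1}y\g{x+1}{y+1}\sigma_x, & e_y&=a_{y,y+1}\,a_{y-1,y}.
\end{align*}
The first line only commutes nested arcs. The second uses $\sigma_x\g x{y'}=\g{x+1}{y'}\sigma_x$ and the fact that $\sigma_x$ commutes with the push $\g xy\g{x+1}y$. Applying~\eqref{e:triple} twice gives $K_ye_y\succeq\sigma_x^{2\varepsilon}$. Conjugating by $e_y$, we also get $e_yK_y\succeq\sigma_x^{2\varepsilon}$.

Let $e^-$ and $e^+$ be the products of the $e_y$ over the left and over the right dominoes. Put
\[
c=\begin{cases}
b_{r,r+1}\,b_{0,r+1} & \text{if } v\equiv 1,5\pmod 8,\\
a_{01}\,a_{12}\,b_{-1,r}\,a_{-1,0} & \text{if } v\equiv 3\pmod 8,\\
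a_{-1,2}\,b_{0,r+1}\,b_{r,r+1}\,a_{-1,0} & \text{if } v\equiv 7\pmod 8.
\end{cases}
\]
The arcs of $e^\pm$ form the segment from $q_{r-2k}$ to $q_r$, and $c$ closes it up. So $e^+c\,e^-$ is a cycle in $C$. It is empty in the first two cases, and punctured by $q_1$ in the third.

We compute its index. The odd columns of the segment contribute $k-2j$. Its even columns, ends included, have alternating signs that begin and end with $+1$, so they contribute $1$; this is also true when $k=0$. In the three cases, the remaining vertices contribute
\[
1\ \ (\text{at } q_{r+1}),\qquad 1-1+1\ \ (\text{at } q_{-1},q_0,q_1),\qquad -1+1-1\ \ (\text{at } q_{r+1},q_0,q_{-1}).
\]
By~\eqref{e:j}, the index is $2$ if $v\equiv 5\pmod 8$ and $0$ otherwise. So $(C_v)$ allows us to replace $\Delta_C^2$ by $e^+c\,e^-$ in~\eqref{e:blocks}.

Move $e^-$ cyclically to the front. Each $e_y$ is now separated from $K_y$ only by factors that do not involve the columns $y-1,y,y+1$, and it commutes with these factors. We can thus replace each pair $K_y,e_y$ by $\sigma_x^{2\varepsilon}$. The factors $\sigma_x^2$ that remain are the dominoes in $J$. They commute with $c$ and, when $r\equiv 2\pmod 4$, with $\g{r/2}{-1}\g r{-1}$. So a cyclic permutation brings them all next to the push $\g J{y_{s_0}}$, and we apply Lemma~\ref{l:add}.

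\smallskip
\emph{The new cycle.}
If $v\equiv 1,5\pmod 8$, the resulting leave is $Z\,b_{r,r+1}b_{0,r+1}$. This is an empty cycle. By (c), and from the signs at $q_r,q_{r+1},q_0$, its index is $1+1+1-1=2$. This is what we need, since $2v-5\equiv 5\pmod 8$.

If $v\equiv 3,7\pmod 8$, then $2v-5\equiv 1\pmod 8$, and the resulting leave is
\[
\g{r/2}{-1}\g r{-1}\g{r/2}0\;Z\,\g r2\,c .
\]
Move the last factor $a_{-1,0}$ of $c$ to the front. Since $\g r{-1}$ commutes with $\g{r/2}0$, we can delete the triple $a_{-1,0}\g{r/2}{-1}\g{r/2}0$.

For $v\equiv 7\pmod 8$, move $\g r{-1}$ to the end and commute it past the two lower arcs. Deleting the triple $\g r2\,a_{-1,2}\g r{-1}$ gives the leave $Z\,b_{0,r+1}b_{r,r+1}$. This is an empty cycle of index $1+1-1-1=0$.

For $v\equiv 3\pmod 8$, write $Z=Z'\g r0\g r1$. The arc $a_{01}$ commutes with $\g r2$ and with the push $\g r0\g r1$. We move it past them and delete the triple $\g r1\g r2\,a_{12}$. This gives the leave
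\[
\g r{-1}\,Z'\,a_{01}\,\g r0\,b_{-1,r}.
\]
It is an empty cycle, with vertices $q_{-1},p_r,q_0,q_1,p_{r-1},q_2,\dots,p_1,q_r$ in clockwise order. The signs at $q_{-1},p_r,q_0,q_1,q_r$ are $-1,1,-1,-1,1$, and the interior of $Z'$ contributes $1$. The index is again $0$.
\end{proof}

\subsection*{From $v$ to $2v+1$}
In this step we take $r=v-2$ and $y_{r+1}=-1$. There are $v+1$ columns and $2v-1$ marked points in all. Let $t$ be the integer nearest to $v/8$, and put
\[
h=8t-r,\qquad M=4t+1,\qquad N=r+1 .
\]
Thus $h=-1,1,3,5$ for $v\equiv 3,1,7,5\pmod 8$, respectively. Since $v\neq 5$, we have $h<M\le r$. Let $\gamma_y$ be the upper semicircle between the columns $y$ and $M$, and put
\[
\Gamma_0=\gamma_2\gamma_4\cdots\gamma_{r-1},\qquad
\Gamma_1=\gamma_{-1}\gamma_1\cdots\gamma_{h-2},\qquad
B=b_{r-2,N}\,b_{r-4,N}\cdots b_{h,N}.
\]
Here $\Gamma_0$ is empty if $r=1$, and $\Gamma_1$ is empty if $h=-1$. The product $\Gamma=\Gamma_0\Gamma_1$ has $4t$ factors.

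Finally, we choose an arc $\beta$ from $q_0$ to $q_N$. If $v\equiv 1\pmod 4$, let $\beta=b_{0,N}$. If $v\equiv 3\pmod 4$, let $\beta$ start at $q_0$, pass above $q_{-1}$, cross the axis just to its left, and continue below the axis to $q_N$.

\begin{lemma}\label{l:stars}
If $v=3$ or $(C_v)$ holds, then $\Gamma\,b_{r,N}B\beta$ is a leave of $C$.
\end{lemma}

\begin{proof}
The product $b_{r,N}B\beta$ is a star at $q_N$, for the slit that runs to the right. If $v=3$, then $\Gamma=1$, the full twist on the other three columns is a triple, and it suffices to add the point $q_N$. So assume that $v\ge 7$.

\smallskip
\emph{The case $h\le 3$.}
List the $4t$ columns joined to $q_M$ by $\Gamma$, in the order of the factors of $\Gamma$. Pair the first with the second, the third with the fourth, and so on. Let $\mu''$ be the matching that joins these pairs by upper semicircles, except that for $h=3$ the last pair is joined by $b_{-1,1}$. It is disjoint from the star $b_{r,N}B\beta$, which reaches all the other columns.

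In the disc around the columns $-1,\dots,r$, take the slit that follows the upper semicircle from $q_M$ to the midpoint of $q_1q_2$ and then goes straight down. For this slit, $\Gamma$ is a star at $q_M$. The slit misses $\mu''$, because the $2t$ columns $2,4,\dots,M-1$ are paired among themselves.

From each column of the slit disc that $\mu''$ does not match, go straight down to the boundary. Joining these paths in pairs along the boundary, away from the end of the slit, gives a matching $\mu'$ in the slit disc. It is disjoint from $\Gamma$. It is also disjoint from $\mu''$, except that for $h=3$ the arc from $q_0$ crosses $b_{-1,1}$ once.

By Lemma~\ref{l:matching}, $\mu'\mu''$ is a leave of the slit disc. Adding $q_M$ replaces $\mu'$ by $\Gamma$, and then adding $q_N$ replaces $\mu''$ by $b_{r,N}B\beta$.

\smallskip
\emph{The case $h=5$.}
Here $v=8t-3$ and $t\ge 2$. The arcs of $\Gamma\,b_{r,N}B\beta$ form an embedded tree: the points $q_M$ and $q_N$ are joined by an arc, which we label $*$, and every other vertex has valence one. Label the arcs of $\Gamma$ by $1,\dots,4t$, in the order of the product. Their counterclockwise cyclic order at $q_M$ is
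\begin{equation}\label{e:order}
4t-2,\ 4t-1,\ 1,\ 4t,\ \ 2,3,\dots,2t,\ \ *,\ \ 2t+1,\dots,4t-3 .
\end{equation}
It suffices to find a leave $\widetilde\Gamma S$ with the same description: its arcs form such a tree, the $4t$ factors of $\widetilde\Gamma$ and the arc $*$ have the cyclic order~\eqref{e:order} at one centre, and $S$ is a star at the other centre that contains $*$. Indeed, a diffeomorphism of the disc then takes $\widetilde\Gamma$ to $\Gamma$, and $S$ to a cyclic permutation of $b_{r,N}B\beta$. This permutation does not change the conjugacy class of the product, since all the arcs of $S$ other than $*$ commute with $\widetilde\Gamma$.

We start from the leave~\eqref{e:five} on the points $1,\dots,v-1$. Write it as $\mu''\mu'T$, with
\[
\mu''=a_{14}\,a_{23}\,a_{68}\,(a_{9,10}\cdots a_{4t+1,4t+2}),\qquad
\mu'=a_{57}\,(a_{4t+3,4t+4}\cdots a_{v-2,v-1}).
\]
Place a new point $m$ high above the axis, with its slit going up. For $i\neq 4,6$, let $\tau_i$ be the segment from $m$ to $i$. Let the arc $\tau_4$ start at $m$, cross the axis between $2$ and $3$, and reach $4$ from below. Let $\tau_6$ start at $m$, cross the axis between $7$ and $8$, and reach $6$ from below. Adding $m$, we replace $\mu'$ by a star and obtain the leave
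\[
\mu''\,(\tau_1\tau_2\tau_4\tau_3)\,\tau_6\,(\tau_8\tau_9\cdots\tau_{4t+2})\,T .
\]
The first bracket is the push of $m$ around the points $1,2,3,4$, so it commutes with $\mu''$. The second bracket commutes with $T$.

Let $\tau_6'$ be the arc from $m$ that crosses the axis between $2$ and $3$, passes below $3$ and above $4$ and $5$, and ends at $6$. The stars $\tau_6'\tau_3\tau_7$ and $\tau_3\tau_7\tau_6$ are both equal to the push of $m$ around the disc whose full twist is $T$. So~\eqref{e:turn} gives $\tau_6T=T\tau_6'$. Deleting $T$ and permuting cyclically, we obtain the leave $\widetilde\Gamma\mu''$, where
\[
\widetilde\Gamma=\tau_6'\,(\tau_8\tau_9\cdots\tau_{4t+2})\,\tau_1\tau_2\tau_4\tau_3 .
\]
These arcs meet only at $m$, where their counterclockwise order is
\[
\tau_1,\ \tau_2,\ \tau_4,\ \tau_6',\ \tau_3,\ \tau_8,\dots,\tau_{4t+2}.
\]

Finally, add a point far below the axis, with its slit going down. We replace $\mu''$ by the star $S$ formed by the segments to $5,7,4t+3,\dots,v-1$ and by an arc $*$ to $m$ that crosses the axis between $2t+6$ and $2t+7$. The arcs of $\widetilde\Gamma S$ form an embedded tree, and their cyclic order at $m$ is~\eqref{e:order}.
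\end{proof}

\begin{lemma}\label{l:plus}
If $v=3$ or $(C_v)$ holds, then $(C_{2v+1})$ holds.
\end{lemma}

\begin{proof}
Put $\xi=\Gamma_0\,\beta\,\Gamma_1\,b_{r,N}$. Since $\beta$ commutes with $\Gamma_0$, Lemma~\ref{l:stars} gives $\Delta_C^2\succeq\xi B$.

Let $\rho=r-4t$, so that $r-2\rho=h$ and $1\le\rho\le\frac{r+1}2$. Let $J$ be the interval of the $4t$ rows $x>\rho$. Then $J=I_{s_0}$ for $s_0=r+\rho+1\ge r+2$, and $y_{s_0}=M$. (If $v=3$, then $J$ is empty and the factors indexed by $s_0$ are absent.)

Let $F$ be the set of the pairs $(p_x,q_{r-2x})$ and $(p_x,q_N)$ with $x\le\rho$. Lemma~\ref{l:pages} gives $G\Delta_C^2=G'\Delta_C^2\,b(F)$, with
\[
G'=P_{r+1}\cdots P_{2\rho+1}\;P'_{2\rho}\cdots P'_2\;Z\;P_{2r}\cdots P_{r+2}\;\g JN .
\]
Here $P'_s$ is $P_s$ with the factor $\g{s/2}{y_s}$ omitted when $s$ is even. Order $b(F)$ by decreasing rows. Its first two factors form a triple with the last factor $b_{h,N}$ of $B$. After deleting this triple we find the next one, and so on. Hence $B\,b(F)\succeq 1$, and $G\Delta_C^2\succeq G'\xi$.

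Next apply Lemma~\ref{l:pages} in $R$, taking upper semicircles for the pairs whose sum is at most $2\rho$ or equal to $s_0$. Permute the factors of $\Delta_R^2$ cyclically, and insert $G\Delta_C^2$, which commutes with all of them. Since $\xi$ is supported in $C$, we get
\[
\Delta^2\succeq (L_{r+1}\cdots L_{2\rho+1})\,(U_2\cdots U_{2\rho})\;G'\;U_{s_0}\,(L_{2r}\cdots\widehat{L_{s_0}}\cdots L_{r+2})\;\xi,
\]
where the hat marks an omitted factor.

By Lemma~\ref{l:add}, $\g JN\,U_{s_0}\succeq 1$, and we delete this product. By (a), we can then bring each $L_s$ next to $P_s$. In the middle of the product there remains $U_2\cdots U_{2\rho}P'_{2\rho}\cdots P'_2$. We delete it from the inside out, since $U_sP'_s\succeq 1$ by Lemma~\ref{l:add}. Finally we apply (b) to each $L_sP_s$. The result is the leave
\[
X^-\,Z\,X^+\,\xi .
\]
Here $X^-$ is the ordered product of the $\g x{r-2x}$ with $\rho<x\le\frac{r+1}2$. Likewise $X^+$ is the ordered product of the $\g x{2r+2-2x}$ with $x>\frac{r+1}2$ and of the $\g xM$ with $x\in J$.

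Each row $x\in J$ occurs twice in $X^-X^+$. Let $Q_x$ be the ordered product of its two factors, so that $Q_x\gamma_{y_{2x}}$ is a triple. Let $X^0$ be the ordered product of the $\g xM$ with $\rho<x\le\frac{r+1}2$. Sorting by rows, we have
\[
X^+=X^0\,Q_{(r+3)/2}\cdots Q_r,\qquad X^-X^0=Q_{\rho+1}\cdots Q_{(r+1)/2}.
\]
Deleting triples from the inside out gives $X^+\Gamma_0\succeq X^0$ and $X^-X^0\Gamma_1\succeq 1$. Thus $X^-ZX^0\beta\,\Gamma_1b_{r,N}$ is a leave. The arc $\beta$ commutes with $X^0$, and $b_{r,N}$ commutes with $X^-$. So this leave is conjugate to
\[
Z\,\beta\,(X^0\Gamma_1X^-)\,b_{r,N}\ \succeq\ Z\,\beta\,b_{r,N}.
\]

The right-hand side is a cycle through all the points except $q_{-1}$. By (c), and from the signs at $q_r,q_N,q_0$, its index is $1+1-1-1=0$. By the choice of $\beta$, it is empty if $v\equiv 1\pmod 4$ and punctured if $v\equiv 3\pmod 4$. These are the cases $2v+1\equiv 3$ and $2v+1\equiv 7\pmod 8$, as required.
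\end{proof}

\subsection*{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{t:braid}]
Let $w\ge 7$ with $w\equiv 1,3\pmod 6$. If $w\equiv 3\pmod 4$, then $w=2v+1$ with $3\le v<w$. If $w\equiv 1\pmod 4$, then $w=2v-5$ with $7\le v<w$. In both cases $v\equiv 1,3\pmod 6$. So $(C_w)$ holds for all such $w$, by induction and Lemmas~\ref{l:minus} and~\ref{l:plus}.

The case $d=1$ is trivial. If $d\equiv 0,2\pmod 6$, Lemma~\ref{l:matching} with $v=d+1$ gives a leave on $d$ points that is a product of $d/2$ arcs.

If $d\ge 3$ and $d\equiv 1,3\pmod 6$, apply Lemma~\ref{l:matching} with $v=d$. For $d\equiv 1,3\pmod 8$ we get a perfect matching on $d-1$ points. Adding a point replaces it by the empty star, so $\Delta^2\succeq 1$. For $d\equiv 5,7\pmod 8$ we get a crossed matching, which is the product of an arc and of a matching that misses two points. Adding a point gives a leave that is a product of three arcs.
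\end{proof}

\begin{remark}
When $d$ is a power of $3$ there is a much shorter proof. The arrangement $(x^n-y^n)(y^n-z^n)(z^n-x^n)=0$ has $n^2$ triple points and three further points, of multiplicity $n$. Its braid monodromy therefore writes the full twist on $3n$ strands as a product of triples and of three conjugates of the full twist on $n$ strands, and one concludes by induction.
\end{remark}

To pass from braids to surfaces we use a standard construction, due to Moishezon; see~\cite[Theorem~3.1]{KK} and~\cite{Auroux}. We include the argument in the case that we need.

\begin{lemma}\label{l:realise}
Suppose that $\Delta^2\in B_d$ is a product of $t_3$ triples and $t_2$ arcs. Then there is a symplectic line arrangement of degree $d$ whose singular points are $t_3$ triple points and $t_2$ double points.
\end{lemma}

\begin{proof}
For each factor choose a point $z_i\in\mathbb C$, and let $m_i\in\{2,3\}$ be the number of strands that it twists. On a small disc around $z_i$, take the $m_i$ functions $z\mapsto k(z-z_i)$, $1\le k\le m_i$, together with $d-m_i$ distinct large constants. Outside a large disc, take the $d$ functions $z\mapsto kz$, $1\le k\le d$.

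On the boundary of the remaining planar surface, these functions define a map to the space of $d$ distinct unordered points of $\mathbb C$. The factorisation says that this map extends over the surface, and we choose a smooth extension. All the monodromies are pure braids, so we obtain $d$ smooth functions $f_k\colon\mathbb C\to\mathbb C$.

For $\epsilon>0$, the closures in $\CP$ of the graphs of the $\epsilon f_k$ are sections of $\mathcal O(1)$, hence embedded spheres of self-intersection $1$. They converge in $C^1$ to a complex line as $\epsilon\to 0$, so they are symplectic for small $\epsilon$. They meet only above the points $z_i$, where $m_i$ of them agree locally with distinct concurrent complex lines. All intersections are thus positive and transverse, and any two of the spheres meet exactly once.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Theorem~\ref{t:braid} and Lemma~\ref{l:realise} show that (iii) implies (ii). Symplectic spheres are locally flat, so (ii) implies (i). That (i) implies (iii) is~\cite[Theorem~1]{Golla}.
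\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:max}]
Theorem~\ref{t:braid} and Lemma~\ref{l:realise} give a symplectic arrangement with $\frac13\bigl(\binom d2-n_d\bigr)$ triple points, which is the stated number. Conversely, an arrangement has at most $\frac{d(d-1)}6$ triple points, with equality only if it has no other singular points. For $d\equiv 7,13,15,21\pmod{24}$, equality is excluded by Theorem~\ref{t:main}. For even $d$, each line contains at most $\frac{d-2}2$ triple points, so there are at most $\frac{d(d-2)}6$ in all.
\end{proof}

\end{document}
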